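\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm (\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\title{Analytic continuation of representations of open
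\(*\)-subsemigroups by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(S\) be an open \(*\)-subsemigroup of a finite-dimensional symmetric
Lie group \((G,\tau)\) with Lie algebra \(\g=\fh\oplus\fq\). Oeh proved that
a strongly continuous non-degenerate \(*\)-representation of \(S\) continues
analytically to the 1-connected group with Lie algebra
\([\fq,\fq]\oplus i\fq\), and, if it is locally \(H\)-compatible, to the
1-connected group \(G^c\) with Lie algebra \(\fh\oplus i\fq\).

We give a short proof of both statements. The representation of \(G^c\) is
written down as a power series, and its group law follows from Taylor's
formula. No criterion for integrability or for essential selfadjointness is
used. The proof also shows that the compatibility hypothesis can be dropped.
\end{abstract}

\section{Introduction}

Let \(G\) be a finite-dimensional Lie group with an involutive automorphism
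\(\tau\), and let \(\g=\fh\oplus\fq\) be the decomposition of its Lie algebra
into the eigenspaces for \(+1\) and \(-1\). Suppose that an open subsemigroup
\(S\subset G\) is stable under \(g^*:=\tau(g)^{-1}\), and that \(\pi\) is a
strongly continuous non-degenerate \(*\)-representation of \(S\) on a Hilbert
space \(\cH\). The analytic continuation problem asks for a unitary
representation \(\pi^c\) of the 1-connected Lie group \(G^c\) with Lie algebra
\(\g^c=\fh\oplus i\fq\) such that
\begin{equation}\label{eq:intro}
 \pi(\exp(tx)s)=\pi^c(\exp tx)\pi(s)
 \quad\text{and}\quad
 \pi(\exp(ty)s)=e^{-it\p\pi^c(iy)}\pi(s)
\end{equation}
for \(x\in\fh\), \(y\in\fq\), \(s\in S\) and small \(t\). For \(G=\R\) and
\(\tau=-\mathrm{id}\), one just replaces \(e^{tA}\) by \(e^{itA}\). In general,
the difficulty is to show that the one-parameter groups obtained in this way
fit together.

L\"uscher and Mack \cite{LM75} solved the problem for contraction
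representations of semigroups generated by \(H:=(G^\tau)_0\) and the
exponential of an invariant open cone in \(\fq\). Their theorem was carried
over to Banach--Lie groups in \cite{MN12}, and to semigroups with \(SH=S\) in
\cite{MNO15}. Related theorems on virtual and local representations are proved
in \cite{FOS83,Jo87}. In all these settings a unitary representation of \(H\)
is available from the start.

Arbitrary open \(*\)-subsemigroups were treated by Oeh \cite{Oe21}, whose
proof is the only one known to us in this generality. He realizes the cyclic
summands of \(\pi\) in spaces of distributions, and applies the geometric form
\cite{MNO15} of Fr\"ohlich's selfadjointness theorem \cite{Fr80} and then
Simon's integrability theorem \cite{Si72}. This yields a representation of the
1-connected group \(G_1^c\) with Lie algebra \(\g_1^c=[\fq,\fq]\oplus i\fq\).
The relations \eqref{eq:intro} for \(x\in[\fq,\fq]\) and \(y\in\fq\) are then
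derived from Widder's theorem \cite{Wi34} and a study of smooth vectors.
Finally, he passes to \(G^c\) through a semidirect product. This last step
assumes that \(\pi\) is \emph{locally \(H\)-compatible}: for some symmetric
open \(\1\)-neighborhood \(B\subset H\), the ranges of the operators
\(\pi(s)\) with \(Bs\subset S\) span a dense subspace.

In this article we construct \(\pi^c\) in one step and without this assumption
(cf.\ Theorem~\ref{thm:main}). The argument has three parts.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The closure of the range of \(\pi(s)\) is a locally constant function of
\(s\). Hence we may work on a relatively compact part of \(S\), which small
elements of \(H\) do not move out of \(S\).
\item On smoothed vectors, the exponential series of a small element of
\(i\fq\) converges, because a certain matrix coefficient has non-negative even
derivatives. This defines isometries \(V(g)\) for \(g\in G^c\) near \(\1\).
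\item Termwise differentiation gives \(\frac{d}{dt}V(g\exp tz)=V(g\exp tz)z\)
on these vectors, and Taylor's formula turns this into the group law.
\end{enumerate}
Apart from calculus, we use only the theorems of Stone and the spectral
theorem for a single operator, together with the elementary Lie theory
recalled below.

Several ingredients are classical. The smoothing is G\aa rding's \cite{Ga47}.
The estimate in (2) is Bernstein's argument on signs of derivatives (cf.\
\cite{Be29,Bo71}), and the analyticity it expresses is familiar from symmetric
local semigroups \cite{Fr80,KL81}. Exponential series on analytic vectors go
back to Nelson \cite{Ne59}. The plan of defining a representation in product
coordinates and checking the group law by a logarithmic derivative is that of
\cite{FSSS72} and of Merigon \cite{Me11}, which is closest to (3). There the
domain is made invariant under the unitary one-parameter groups, and
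commutation relations are proved on it. We avoid this step by letting the Lie
algebra act only to the right of \(V(g)\). The isometries attached to elements
of \(H\) are those of \cite[Lem.~3.13]{Oe21}. Observation (1) sharpens the
range arguments in \cite[Lem.~3.5]{MN12} and \cite[Lem.~3.17]{Oe21}; we have
not found it in the literature.

The text is arranged as follows. Section~\ref{sec:vectors} contains (1) and
the estimate for (2). In Section~\ref{sec:cont} we construct \(\pi^c\), prove
\eqref{eq:intro} and uniqueness, and recover the continuation theorems of
\cite{Oe21} (cf.\ Remark~\ref{rem:compare}). Section~\ref{sec:examples} gives
two examples, one of which is not locally \(H\)-compatible. We do not revisit
the application to Olshanski semigroups in \cite[Sec.~4]{Oe21}.

\subsection*{Notation and conventions}

Scalar products are linear in the second argument. The group \(G\) need not be
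connected, and \(ds\) is a left Haar measure on it. Throughout,
\(\pi:S\to B(\cH)\) is a strongly continuous homomorphism with
\(\pi(s^*)=\pi(s)^*\) for which \(\pi(S)\cH\) spans a dense subspace. If \(U\)
is a strongly continuous unitary representation, then \(\p U(z)\) is the
skew-adjoint generator of \(t\mapsto U(\exp tz)\).

We fix a norm on \(\g_\C\). Let \(z\mapsto z^*\) be the antilinear map on
\(\g_\C\) with \(x^*=-x\) for \(x\in\fh\) and \(y^*=y\) for \(y\in\fq\). Let
\(\tilde H\) be the 1-connected group with Lie algebra \(\fh\), with its
canonical homomorphisms \(q:\tilde H\to G\) and \(q^c:\tilde H\to G^c\).

For a smooth curve \(g\) in a Lie group we put \(\delta(g):=g^{-1}g'\). For
smooth curves \(g,h\) in the group and \(a\) in its Lie algebra,
\begin{equation}\label{eq:logder}
 \delta(gh)=\Ad(h)^{-1}\delta(g)+\delta(h),\qquad
 \delta(\exp a)=\sum_{k\ge0}\frac{(-\ad a)^k a'}{(k+1)!}.
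\end{equation}
We also use the Monodromy Principle \cite[Prop.~9.5.8]{HN12}: if \(V\) maps a
\(\1\)-neighborhood of a 1-connected Lie group into a group, and
\(V(gk)=V(g)V(k)\) for all \(g,k\) near \(\1\), then \(V\) agrees near \(\1\)
with a homomorphism defined on the whole Lie group.

\section{Smoothed vectors}\label{sec:vectors}

For an open set \(O\subset G\), let \(\cE(O)\) be the span of the functions
\(s\mapsto f(s)v\) with \(f\in C_c^\infty(O)\) and \(v\in\cH\). The group
\(G\) acts on \(\cE(G)\) by \((g\phi)(s):=\phi(g^{-1}s)\). The derived action
of \(\g\) extends to the enveloping algebra of \(\g_\C\) and preserves each
\(\cE(O)\). We have \(zg\phi=g(\Ad(g)^{-1}z)\phi\) for \(z\in\g_\C\).

For \(\phi\in\cE(S)\), we define
\[
 [\phi]:=\int_S\pi(s)\phi(s)\,ds\in\cH .
\]
If also \(g\phi\in\cE(S)\), then \([g\phi]=\int\pi(gs)\phi(s)\,ds\). Let
\(f_n\geq0\) be test functions of integral \(1\) whose supports shrink to
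\(s\in S\), and put \(\phi_n:=f_nv\). Then
\begin{equation}\label{eq:dirac}
 [g\phi_n]\to\pi(gs)v\qquad\text{whenever } gs\in S .
\end{equation}
In particular, for open \(O\subset S\), the closure \(\cH_O\) of \([\cE(O)]\)
is the closed span of the subspaces
\[
 \cH_s:=\overline{\pi(s)\cH},\qquad s\in O .
\]

\begin{lem}\label{lem:rules}
Let \(\phi,\psi\in\cE(S)\).
\begin{enumerate}
\item If \(g\) is a smooth curve in \(G\) with \(g(t)\phi\in\cE(S)\) for all
\(t\), then \(\frac{d}{dt}[g\phi]=[g\,\delta(g)\phi]\).
\item If \(g\in G\) and \(g\phi,g^*\psi\in\cE(S)\), then
\(\la[g\phi],[\psi]\ra=\la[\phi],[g^*\psi]\ra\).
\item For \(z\in\g_\C\), we have
\(\la[z\phi],[\psi]\ra=\la[\phi],[z^*\psi]\ra\).
\end{enumerate}
\end{lem}
\begin{proof}
For (a), differentiate under the integral sign. For (b), integrate the identity
\(\pi(gs)^*\pi(t)=\pi(s^*g^*t)=\pi(s)^*\pi(g^*t)\) over the supports of
\(\phi\) and \(\psi\). Differentiating (b) at \(g=\1\) gives (c) for
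\(z\in\g\), and hence for \(z\in\g_\C\).
\end{proof}

The next lemma takes the place of local \(H\)-compatibility.

\begin{lem}\label{lem:range}
The map \(s\mapsto\cH_s\) is locally constant on \(S\).
\end{lem}
\begin{proof}
For a bounded operator \(T\), the ranges of \(T\) and \(TT^*\) have the same
closure. Hence \(tt^*\in sS\) implies \(\cH_t=\cH_{tt^*}\subset\cH_s\). So
\(\cH_t=\cH_s\) as soon as \(s^{-1}tt^*\in S\) and \(t^{-1}ss^*\in S\). These
conditions are open in \(t\), and they hold for \(t=s\).
\end{proof}

\begin{lem}\label{lem:estimate}
Let \(\phi\in\cE(S)\) and \(r>0\) be such that \(\exp(y)\phi\in\cE(S)\) for
all \(y\in\fq\) with \(\|y\|\le2r\). Then there is a constant \(C\) with
\[
 \|[y^n\phi]\|\le C\,n!\,(\|y\|/r)^n
 \qquad\text{for all } y\in\fq,\ n\ge0 .
\]
\end{lem}
\begin{proof}
Let \(C\) be the maximum of \(\|[\exp(y)\phi]\|\) for \(y\in\fq\),
\(\|y\|\le r\). By homogeneity, we may assume that \(\|y\|=2r\). Put
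\(F(t):=\la[\phi],[\exp(ty)\phi]\ra\) for \(|t|\le1\). By
Lemma~\ref{lem:rules},
\[
 F^{(2n)}(t)=\la[\phi],[\exp(ty)y^{2n}\phi]\ra
 =\|[\exp(ty/2)y^n\phi]\|^2\ge0\qquad(n\geq 0).
\]
Expand the even function \(F(t)+F(-t)\) at \(0\) by Taylor's formula, with
remainder of order \(2n+2\). All terms and the remainder are non-negative, so
\[
 \frac{2\,\|[y^n\phi]\|^2}{(2n)!}=\frac{2F^{(2n)}(0)}{(2n)!}
 \le F(1)+F(-1)\le2C^2 .
\]
The claim now follows from \((2n)!\le4^n(n!)^2\).
\end{proof}

\section{Continuation to the dual group}\label{sec:cont}

\subsection{Local representations}

In this subsection, we fix an open set \(O\) whose closure is a compact subset
of \(S\). Choose a connected open \(\1\)-neighborhood \(N\subset G\) with
\(NNO\subset S\), and \(r>0\) with \(\exp y\in N\) for all \(y\in\fq\),
\(\|y\|\le2r\). For \(s\in O\), the set \(NNs\) is connected, so
Lemma~\ref{lem:range} gives
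\begin{equation}\label{eq:same}
 \cH_{NNO}=\cH_{NO}=\cH_O .
\end{equation}
Lemma~\ref{lem:estimate} applies, with this \(r\), to every
\(\psi\in\cE(NO)\).

\begin{lem}\label{lem:isom}
For \(h\in H\cap N\) and \(y\in\fq\) with \(\|y\|<r\), the formulas
\[
 \rho(h)[\psi]:=[h\psi],\qquad
 W(y)[\psi]:=\sum_{n\ge0}\frac{[(iy)^n\psi]}{n!},
 \qquad\psi\in\cE(NO),
\]
define isometries of \(\cH_O\) into itself, which depend strongly continuously
on \(h\) and \(y\). For a smooth curve \(y\) in \(\fq\) with \(\|y(t)\|<r\),
we have
\begin{equation}\label{eq:derW}
 \frac{d}{dt}W(y)[\psi]=W(y)[\delta(\exp iy)\psi],\qquad\psi\in\cE(NO),
\end{equation}
where \(\exp iy\) is taken in \(G^c\).
\end{lem}
\begin{proof}
Put \(a:=iy\). By Lemma~\ref{lem:estimate}, the series converges absolutely
and locally uniformly in \(y\). By \eqref{eq:same}, both right-hand sides lie
in \(\cH_O\). Since \(h^*h=\1\) and \(a^*=-a\), Lemma~\ref{lem:rules} shows
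that \(\|[h\psi]\|=\|[\psi]\|\) and
\[
 \Big\|\sum_{n\geq0}\frac{[a^n\psi]}{n!}\Big\|^2
 =\sum_{k\ge0}\ \sum_{m+n=k}\frac{(-1)^m}{m!\,n!}\la[\psi],[a^k\psi]\ra
 =\|[\psi]\|^2 .
\]
Thus \(\rho(h)\) and \(W(y)\) are well defined and isometric on the dense
subspace \([\cE(NO)]\). They are strongly continuous in \(h\) and \(y\) on
this subspace, and therefore on \(\cH_O\).

Now let \(y\) be a curve. Write \(L\) and \(R\) for left and right
multiplication by \(a\) in the enveloping algebra, so that \(R-L=-\ad a\). The
polynomial identity
\[
 \sum_{j=0}^{n-1}L^{n-1-j}R^j
 =\sum_{k=0}^{n-1}\binom{n}{k+1}L^{n-1-k}(R-L)^k ,
\]
whose two sides both equal \((R^n-L^n)/(R-L)\), gives
\begin{equation}\label{eq:termwise}
 \frac{d}{dt}\frac{[a^n\psi]}{n!}=\sum_{m+k=n-1}\frac{[a^mb_k\psi]}{m!},
 \qquad\text{where } b_k:=\frac{(-\ad a)^ka'}{(k+1)!}.
\end{equation}
Applying Lemma~\ref{lem:estimate} to \(b\psi\), for \(b\) in a basis of
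\(\g\), we find a constant \(C\) with
\[
 \|[a^mb\psi]\|\le C\,\|b\|\,m!\,(\|y\|/r)^m
 \qquad\text{for all } b\in\g_\C,\ m\geq0 .
\]
So the double series \(\sum_{m,k}[a^mb_k\psi]/m!\) converges absolutely and
locally uniformly in \(t\), and we may sum \eqref{eq:termwise} over \(n\).
Since \(\sum_kb_k=\delta(\exp a)\) by \eqref{eq:logder}, we obtain
\eqref{eq:derW}.
\end{proof}

By means of \(q\) and \(q^c\), we regard elements \(h\in\tilde H\) close to
\(\1\) as elements of both \(G\) and \(G^c\). Products, logarithmic
derivatives and the adjoint action on \(\g_\C\) are the same in both groups.
The map \((y,h)\mapsto\exp(iy)h\) is a diffeomorphism from a small
neighborhood of \((0,\1)\) in \(\fq\times\tilde H\) onto an open set
\(\Omega\subset G^c\). On \(\Omega\), we define
\[
 V(\exp(iy)h):=W(y)\rho(h).
\]

\begin{prop}\label{prop:local}
The map \(V\) agrees near \(\1\) with a strongly continuous unitary
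representation \(\pi_O^c\) of \(G^c\) on \(\cH_O\). It satisfies
\(\p\pi_O^c(z)[\phi]=[z\phi]\) for all \(z\in\g^c\) and \(\phi\in\cE(O)\).
\end{prop}
\begin{proof}
Let \(\phi\in\cE(O)\) and let \(g=\exp(iy)h\) be a smooth curve in \(\Omega\).
Then \(V(g)[\phi]=W(y)[h\phi]\) with \(h\phi\in\cE(NO)\). The product rule
applies because \(W\) is a strongly continuous family of isometries. With
\eqref{eq:derW}, Lemma~\ref{lem:rules}(a) and \eqref{eq:logder}, it gives
\begin{equation}\label{eq:derV}
\begin{aligned}
 \frac{d}{dt}V(g)[\phi]
 &=W(y)[\delta(\exp iy)h\phi]+W(y)[h\,\delta(h)\phi]\\
 &=W(y)\big[h\big(\Ad(h)^{-1}\delta(\exp iy)+\delta(h)\big)\phi\big]
 =V(g)[\delta(g)\phi].
\end{aligned}
\end{equation}

Now fix \(g\in\Omega\) and \(y\in\fq\) with \(\|y\|<r\) and
\(g\exp(ity)\in\Omega\) for \(0\le t\le1\). By \eqref{eq:derV} and induction,
the curve \(c(t):=V(g\exp(ity))[\phi]\) has the derivatives
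\[
 c^{(n)}(t)=V(g\exp(ity))[(iy)^n\phi].
\]
As \(V\) takes isometric values, Lemma~\ref{lem:estimate} shows that
\(\|c^{(n)}(t)\|/n!\le C(\|y\|/r)^n\) on \([0,1]\). Hence the remainder in
Taylor's formula tends to \(0\), and
\[
 c(1)=\sum_{n\ge0}V(g)\frac{[(iy)^n\phi]}{n!}=V(g)W(y)[\phi].
\]
This means that \(V(g\exp iy)=V(g)W(y)\).

For \(h_1,h_2\) near \(\1\), we have \(\rho(h_1h_2)=\rho(h_1)\rho(h_2)\), as
one sees on \([\cE(O)]\). So \(V(gh)=V(g)\rho(h)\) for \(g\) and \(h\) near
\(\1\). For \(g\) and \(k=\exp(iy)h\) near \(\1\), we conclude that
\[
 V(gk)=V(g\exp iy)\rho(h)=V(g)W(y)\rho(h)=V(g)V(k).
\]
The choice \(k=g^{-1}\) shows that \(V(g)\) is unitary for \(g\) near \(\1\).
The Monodromy Principle now provides \(\pi_O^c\), which is strongly continuous
because \(V\) is. The last assertion is \eqref{eq:derV} for
\(g(t)=\exp(tz)\) at \(t=0\).
\end{proof}

\subsection{The analytic continuation}

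To relate these representations to \(\pi\), we need two facts from spectral
theory. The cutoff argument in the first one is taken from \cite{Fr80}.

\begin{lem}\label{lem:spectral}
Let \(A\) be a selfadjoint operator on \(\cH\).
\begin{enumerate}
\item Let \(y\in\fq\) and suppose that \(A[\phi]=[y\phi]\) for all
\(\phi\in\cE(S)\). If \(I\ni0\) is an open interval with
\(\exp(Iy)s\subset S\), then \(e^{tA}\pi(s)\) is defined on all of \(\cH\) and
equals \(\pi(\exp(ty)s)\) for \(t\in I\).
\item If \(\varepsilon>0\) and \(T,\,e^{\pm\varepsilon A}T\in B(\cH)\), then
\(e^{wA}T=\sum_n w^nA^nT/n!\) in operator norm for all \(w\in\C\) with
\(|w|<\varepsilon\).
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let \(P_m:=\chi_{[-m,m]}(A)\) and \(t\in I\). If \(\phi\) is supported
close to \(s\), then \(\gamma(u):=[\exp(uy)\phi]\) is defined for \(u\)
between \(0\) and \(t\) and satisfies \(\gamma'=A\gamma\). Since \(AP_m\) is
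bounded, \(P_m\gamma(t)=e^{tA}P_m[\phi]\). By \eqref{eq:dirac}, this implies
\(P_m\pi(\exp(ty)s)v=e^{tA}P_m\pi(s)v\) for \(v\in\cH\). Now let
\(m\to\infty\) and use that \(e^{tA}\) is closed.

(b) For real \(\lambda\), we have
\(|\lambda|^n\le n!\,\varepsilon^{-n}(e^{\varepsilon\lambda}
+e^{-\varepsilon\lambda})\). The spectral theorem therefore gives
\(\|A^nT\|\le n!\,\varepsilon^{-n}(\|e^{\varepsilon A}T\|
+\|e^{-\varepsilon A}T\|)\), so the series converges in norm. Its sum is
identified by applying \(P_m\) as in (a).
\end{proof}

\begin{thm}[Analytic Continuation Theorem]\label{thm:main}
Let \(S\) be an open \(*\)-subsemigroup of a finite-dimensional symmetric Lie
group \((G,\tau)\), and let \((\pi,\cH)\) be a strongly continuous
non-degenerate \(*\)-representation of \(S\). Then there is a strongly
continuous unitary representation \((\pi^c,\cH)\) of \(G^c\) with the
following properties:
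\begin{enumerate}
\item \(\p\pi^c(z)[\phi]=[z\phi]\) for all \(z\in\g^c\) and \(\phi\in\cE(S)\).
\item If \(y\in\fq\), \(s\in S\), and \(I\ni0\) is an open interval with
\(\exp(Iy)s\subset S\), then
\[
 \pi(\exp(ty)s)=e^{-it\p\pi^c(iy)}\pi(s)\qquad\text{for } t\in I .
\]
This curve is analytic in the operator norm.
\item If \(s\in S\) and \(B\subset\tilde H\) is a connected set with
\(\1\in B\) and \(q(B)s\subset S\), then
\[
 \pi(q(h)s)=\pi^c(q^c(h))\pi(s)\qquad\text{for } h\in B .
\]
In particular, \(\pi(\exp_G(tx)s)=\pi^c(\exp_{G^c}(tx))\pi(s)\) for
\(x\in\fh\) and \(t\) in any interval \(I\ni0\) with
\(\exp_G(Ix)s\subset S\).
\end{enumerate}
The representation \(\pi^c\) is uniquely determined by {\rm(a)}, and also by
{\rm(b)} and {\rm(c)} together. Its pullback \(\pi_1^c\) to \(G_1^c\) is the
only strongly continuous unitary representation of \(G_1^c\) on \(\cH\) that
satisfies {\rm(b)}, and the only one that satisfies {\rm(a)} for
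\(z\in i\fq\).
\end{thm}
\begin{proof}
\emph{Existence.} Let \(O_1\subset O_2\) be open sets with compact closure in
\(S\). For \(g\) near \(\1\), the operators \(\pi^c_{O_1}(g)\) and
\(\pi^c_{O_2}(g)\) are given on \([\cE(O_1)]\) by the same formula. As \(G^c\)
is connected, \(\pi^c_{O_2}\) extends \(\pi^c_{O_1}\). The spaces \(\cH_O\)
form a directed family, and their union is dense because \(\pi\) is
non-degenerate. So the \(\pi_O^c\) combine to a strongly continuous unitary
representation \(\pi^c\) on \(\cH\).

Proposition~\ref{prop:local} gives (a), and (b) follows from
Lemma~\ref{lem:spectral} with \(A=-i\p\pi^c(iy)\). For analyticity at
\(t_0\in I\), take \(T=\pi(\exp(t_0y)s)\) there.

For (c), let \(s_0\in O\). The definition of \(\rho\) and \eqref{eq:dirac}
show that \(\pi^c(q^c(h))\pi(s_0)=\pi(q(h)s_0)\) for \(h\) near \(\1\). Since
every \(s_0\in S\) lies in some \(O\), the map
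\(h\mapsto\pi^c(q^c(h))^{-1}\pi(q(h)s)\) is locally constant on \(B\). Hence
it is equal to \(\pi(s)\).

\emph{Uniqueness.} Let \(U\) be a strongly continuous unitary representation
of \(G^c\) or \(G_1^c\) with one of the stated sets of properties. Let
\(z\in i\fq\), or let \(z\in\fh\) in the case of \(G^c\). We claim that, for
every \(s\in S\),
\begin{equation}\label{eq:unique}
 U(\exp tz)\pi(s)=\pi^c(\exp tz)\pi(s)\qquad\text{for small } t .
\end{equation}
For \(z=iy\), property (a) implies (b) by Lemma~\ref{lem:spectral}(a). If (b)
holds, then by Lemma~\ref{lem:spectral}(b), both sides of \eqref{eq:unique}
are the value at \(w=it\) of the Taylor series of
\(w\mapsto\pi(\exp(wy)s)\). For \(z\in\fh\), the claim is immediate from (c).
If instead (a) holds, then \(U(\exp(-tz))[\exp(tz)\phi]\) has derivative \(0\)
for small \(t\) and all \(\phi\) supported near \(s\). By \eqref{eq:dirac},
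\(U(\exp tz)\pi(s)=\pi(\exp(tz)s)\), and the claim follows again.

By Lemma~\ref{lem:range}, \(\cH_s=\cH_O\) for a small neighborhood \(O\) of
\(s\), so \(\cH_s\) is \(\pi^c\)-invariant. Therefore \eqref{eq:unique}
extends to all \(t\in\R\), and \(U(\exp tz)=\pi^c(\exp tz)\) by
non-degeneracy. The set on which the two representations agree is a closed
subgroup. It is the whole group, since \(\fh\) and \(i\fq\) span \(\g^c\),
and \(i\fq\) generates \(\g_1^c\).
\end{proof}

The conclusion of the L\"uscher--Mack Theorem is a special case.

\begin{cor}
If \(y\in\fq\) and \(\exp(ty)\in S\) for all \(t>0\), then
\(\pi(\exp y)=e^{-i\p\pi^c(iy)}\).
\end{cor}
\begin{proof}
For \(s\in S\), Theorem~\ref{thm:main}(b) applies to an interval containing
\([0,\infty)\). So the closed operator \(e^{-i\p\pi^c(iy)}\) agrees with the
bounded operator \(\pi(\exp y)\) on the dense span of \(\pi(S)\cH\).
\end{proof}

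\begin{rem}\label{rem:compare}
In \cite{Oe21}, the smoothing operators are
\(\pi(f)=\int f(g)\pi(g^*)\,dg\), formed with a right Haar measure. The
involution \(*\) turns this measure into a left one, so \(\pi(f)v=[\phi]\) for
\(\phi(s)=f(s^*)v\). In these terms, (a) reads
\[
 \p\pi^c(x+iy)\pi(f)=\pi((\mathcal L_x-i\mathcal L_y)f),
 \qquad x\in\fh,\ y\in\fq,
\]
where \(\mathcal L\) denotes the derivative along left-invariant vector
fields. Thus the statements on \(\pi_1^c\), together with (b) and (c), contain
Theorems~3.5 and~3.12 of \cite{Oe21}.

If \(\pi\) is locally \(H\)-compatible, then (c) shows that
\(\pi^c\circ q^c\) is the representation of \(\tilde H\) in
\cite[Prop.~3.19]{Oe21}. So \(\pi^c\) is the extension of \(\pi_1^c\) in
\cite[Thm.~3.21]{Oe21}, and (b), (c) give \cite[Thm.~3.22]{Oe21}. Part (c) of
the latter is worded in the arXiv version for all \(x\in\exp_G^{-1}(B)\),
where \(B\) is a \(\1\)-neighborhood in \(H\). It has to be read with a
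connectedness condition such as \(\exp_G([0,1]x)\subset B\), as
Example~\ref{ex:psl} shows.
\end{rem}

\section{Examples}\label{sec:examples}

The first example explains the connectedness assumption in
Theorem~\ref{thm:main}(c).

\begin{example}\label{ex:psl}
Let \(G=\PSL_2(\R)\) with \(g^*=g^\top\). The matrices in \(\SL_2(\R)\) with
positive entries embed into \(G\) as an open \(*\)-subsemigroup \(S\), and
\(\pi(s):=s\) is a \(*\)-representation on \(\C^2\). Here \(G^c=\SU_2(\C)\),
and \(\pi^c\) is the defining representation by Theorem~\ref{thm:main}(a).
Choose \(x\in\fh=\mathfrak{so}_2(\R)\) with matrix exponential \(-\1\). Then
\(\exp_G(x)=\1\), but \(\pi^c(\exp_{G^c}x)=-\1\). Hence
\(\pi(\exp_G(x)s)\ne\pi^c(\exp_{G^c}x)\pi(s)\) for every \(s\in S\).
\end{example}

The second example, in which \(G\) is disconnected, shows that local
\(H\)-compatibility is a real restriction.

\begin{example}
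Let \(G=\SL_2(\R)\times\bigoplus_{k\ge1}\mathbb Z\) with
\((g,n)^*=(g^\top,n)\), so that \(H=\SO_2(\R)\). Let
\(T_k\subset\SL_2(\R)\) be the non-empty open set of matrices whose rows and
columns all lie in the convex cone
\[
 C_k:=\{v\in(0,\infty)^2:|\log(v_1/v_2)|<1/k\}.
\]
Then \(T_k^\top=T_k\) and \(T_kT_l\subset T_{\min(k,l)}\). Let \(S\) consist
of the pairs \((g,n)\) for which \(n\neq0\) has non-negative entries and
\(g\in T_k\), where \(k\) is the first index with \(n_k\ne0\). This is an open
\(*\)-subsemigroup. Let \(E_k\) be the projection of \(\ell^2\) onto the
\(k\)-th coordinate. We obtain a non-degenerate \(*\)-representation on
\(\C^2\otimes\ell^2\) by putting \(\pi(g,n):=g\otimes E_k\) if \(k\) is the
only index with \(n_k\neq0\), and \(\pi(g,n):=0\) otherwise.

Let \(B\subset H\) be any \(\1\)-neighborhood. The opening angle of \(C_k\)
tends to \(0\), so for large \(k\) there is no \(g\) with \(Bg\subset T_k\).
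For such \(k\), we have \((\1\otimes E_k)\pi(s)=0\) whenever \(Bs\subset S\).
Thus \(\pi\) is not locally \(H\)-compatible. Theorem~\ref{thm:main} still
applies, and it yields \(\pi^c(u)=u\otimes\1\) on \(G^c=\SU_2(\C)\).
\end{example}

\end{document}
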